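\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\Sing}{\mathcal S}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Jumps and fine properties of Besov solutions of the eikonal equation: the cubic exponent is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study divergence-free fields $u:\Omega\subset\R^2\to S^1$ in the Besov spaces $BV^q=B^{1/q}_{q,\infty}$. For $q\le3$ such fields are known to have a structure similar to that of $BV$ functions. We prove that $3$ is the exact threshold. Every $1$-Lipschitz function on a bounded convex domain is a uniform limit of solutions of $|\nabla\phi|=1$ with
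\begin{equation*}
\lim_{\xi\to0}\frac1{|\xi|}\int|\nabla\phi(z+\xi)-\nabla\phi(z)|^q\,dz=0\qquad\text{for every }q>3.
\end{equation*}
There is also a field in $\bigcap_{q>3}BV^q$ whose jump set has zero length and which is singular on a purely unrectifiable set of positive length. The same mechanism shows that the Aviles--Giga functional with potential $\big|1-|\nabla\phi|^2\big|^\beta$, $\beta>2$, loses compactness, and that its $\Gamma$-limit vanishes on all $1$-Lipschitz functions.

In addition, we show that these phenomena need the whole circle. If $u$ omits an arc, then the structure theorem and the $BBM$-type jump formula hold for every $q>3$. They also hold for bounded $BV^q$ solutions of Burgers' equation, with no entropy condition.
\end{abstract}
\tableofcontents

\section{Introduction}
All domains in this article are open subsets of $\R^2$, and the constant $C$ may change from line to line.

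The formula of Bourgain, Brezis and Mironescu \cite{BBM}, completed by D\'avila \cite{Davila}, recovers the total variation of a function from its difference quotients. Poliakovsky \cite{P} found a variant which sees only the jumps. For $u\in L^1_{loc}(\Omega,\R^d)$, $1\le q<\infty$ and $\e>0$, consider the measure
\begin{equation}
\mu^{u,q}_\e(A):=\int_A\left(\int_{\Omega\cap B_\e(z)}\frac1{\e^2}\frac{|u(z)-u(w)|^q}{|z-w|}\,dw\right)dz,\qquad A\subset\Omega.
\end{equation}
Let $\underline B_{u,q}(\Omega)$ and $\overline B_{u,q}(\Omega)$ be the lower and upper limits of $\mu_\e^{u,q}(\Omega)$ as $\e\to0^+$. The space $BV^q(\Omega)$ consists of those $u\in L^q$ with $\overline B_{u,q}(\Omega)<\infty$. For $q>1$ it coincides locally with $B^{1/q}_{q,\infty}$ \cite{P}.

\begin{definition}(Jump points and oscillation)
A point $z$ belongs to the jump set $\J_u$ if, as $r\to0^+$, the functions $u(z+r\,\cdot)$ converge in $L^1_{loc}$ to a function which takes two different values $u^\pm(z)$ on the two sides of a line through the origin. We write $[u]:=|u^+-u^-|$. We put
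\begin{equation}
\omega_u(z):=\liminf_{r\to0^+}\fint_{B_r(z)}|u-u_{B_r(z)}|,\qquad \Sing''_u:=\{\omega_u>0\},
\end{equation}
and we let $\Sing'_u$ be the set where the corresponding upper limit is positive. Thus $\J_u\subset\Sing''_u\subset\Sing'_u$.
\end{definition}

For $q>1$, a bounded Lipschitz domain $\Omega$ and $u\in BV\cap L^\infty$, it is proved in \cite{P} that
\begin{equation}\label{eq:formula}
\lim_{\e\to0^+}\mu_\e^{u,q}(\Omega)=2\int_{\J_u}[u]^q\,d\Haus^1.
\end{equation}
Hashash and Poliakovsky showed that \eqref{eq:formula} can fail in $BV^q$, and that two inequalities survive. We state them in the plane.

\begin{theorem}(Theorems 3.2 and 3.4 in \cite{HP})\label{thm:HP}
If $u\in L^1_{loc}(\Omega,\R^d)$ and $1\le q<\infty$, then
\begin{equation}\label{eq:HP}
2\int_{\J_u}[u]^q\,d\Haus^1\le\underline B_{u,q}(\Omega),\qquad
\int_\Omega\omega_u^q\,d\Haus^1\le C\,\underline B_{u,q}(\Omega).
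\end{equation}
\end{theorem}

They conjectured that some of the fine structure of $BV$ persists in $BV^q$, and their evidence came from the eikonal equation. We call $u:\Omega\to S^1$ an \emph{eikonal field} if $\Div u=0$ in the sense of distributions. Locally this means $u=\nabla^\perp\phi$ with $|\nabla\phi|=1$ a.e.

\begin{theorem}(\cite{DO,GL} and \cite{DI,JOP})\label{thm:known}
Let $1\le q\le3$ and let $u\in BV^q_{loc}(\Omega)$ be an eikonal field. Then
\begin{equation}\label{eq:FV}
\Haus^1(\Sing'_u\setminus\J_u)=0.
\end{equation}
If moreover $\overline B_{u,q}(\Omega)=0$, then all entropy productions of $u$ vanish, and $u$ is locally Lipschitz outside a locally finite set.
\end{theorem}

More is known in this range. Lamy and Marconi \cite{LM} proved that the non-Lebesgue points form a set of dimension at most one. Recently Tan, Wang and Wu \cite{TWW} proved that the entropy productions are concentrated on $\J_u$. They also identified the local limit of the cubic increments and characterized Besov regularity for $1<q<3$ in terms of the jumps. All these results rest on the finiteness of the entropy productions, which is equivalent to $u\in BV^3_{loc}$ \cite{GL}.

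The inequalities \eqref{eq:HP}, however, hold for every $q$. This raises a question: is the exponent $3$ a limitation of the entropy method, or does the structure of solutions change there? Our main result says that it changes completely.

\begin{theorem}\label{thm:main}
Let $\Omega$ be bounded and convex, let $\psi:\Omega\to\R$ be $1$-Lipschitz, and let $\eta>0$. There is a Lipschitz function $\phi$ with $|\nabla\phi|=1$ a.e. and $|\phi-\psi|<\eta$ in $\Omega$, such that for every $q>3$
\begin{equation}
\lim_{\xi\to0}\frac1{|\xi|}\int_{\Omega\cap(\Omega-\xi)}|\nabla\phi(z+\xi)-\nabla\phi(z)|^q\,dz=0.
\end{equation}
In particular, $u=\nabla^\perp\phi$ satisfies $\overline B_{u,q}(\Omega)=0$ for every $q>3$, and $\Haus^1(\J_u)=\Haus^1(\Sing''_u)=0$.
\end{theorem}

Fields without entropy production form a compact subset of $L^1_{loc}$ \cite{ADM,DKMO}, so their potentials cannot approximate $\psi=0$. Hence the second assertion of Theorem \ref{thm:known} fails for every $q>3$. The first one fails as well.

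\begin{theorem}\label{thm:example}
Let $Q=(-1,1)^2$. There are an eikonal field $u\in\bigcap_{q>3}BV^q(Q)$ and a compact purely unrectifiable set $Z\subset\Sing''_u$ such that
\begin{equation}
\Haus^1(Z)>0,\qquad\Haus^1(\Sing''_u\setminus Z)=0,\qquad\Haus^1(\J_u)=0.
\end{equation}
Moreover, $0<\underline B_{u,q}(Q)<\overline B_{u,q}(Q)<\infty$ for every $q>3$.
\end{theorem}

The last assertion shows that the limit in \eqref{eq:formula} need not exist, a point left open in \cite{HP}.

The threshold also appears in the variational problem from which eikonal fields arise. For $\phi\in W^{2,2}(\Omega)$ let
\begin{equation}
I^\beta_\e(\phi):=\int_\Omega\left(\e|\nabla^2\phi|^2+\frac1\e\big|1-|\nabla\phi|^2\big|^\beta\right)dz,
\end{equation}
and let $I^\beta_\e=\infty$ on the rest of $L^1(\Omega)$. For $\beta=2$ this is the functional of Aviles and Giga \cite{AG}, and sequences of bounded energy have precompact gradients \cite{ADM,DKMO}. For general $\beta$, one-dimensional transition layers lead to the line energy $\int_{\J_u}[u]^{\beta+1}d\Haus^1$. Ambrosio, De Lellis and Mantegazza \cite{ADM} showed that this energy is not lower semicontinuous when $\beta>2$. To our knowledge, its relaxation, the $\Gamma$-limit and the question of compactness were undetermined in this range.

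\begin{theorem}\label{thm:AG}
Let $\Omega$ be bounded and convex.

1. Let $f:[0,2]\to[0,\infty)$ be nondecreasing and Lipschitz, with
\begin{equation}\label{eq:f}
\liminf_{t\to0^+}f(t)/t^3=0.
\end{equation}
Every $1$-Lipschitz function on $\Omega$ is a uniform limit of piecewise affine functions $\phi_n$ with $|\nabla\phi_n|=1$ a.e. and $\int_{\J_{\nabla\phi_n}}f([\nabla\phi_n])\,d\Haus^1\to0$.

2. Let $\beta>2$. As $\e\to0^+$, $I_\e^\beta$ $\Gamma$-converges in $L^1(\Omega)$ to the functional which is $0$ on $1$-Lipschitz functions and $\infty$ elsewhere. There are $\phi_\e$ with $I^\beta_\e(\phi_\e)\to0$ such that no subsequence of $\nabla\phi_\e$ converges in measure.
\end{theorem}

Condition \eqref{eq:f} is sharp. If it fails, then $f(t)\ge ct^3$, and the compactness theorem of \cite{ADM} applies.

On the other hand, the conjectured structure does hold above the cubic exponent as soon as the field misses an arc, however short.

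\begin{theorem}\label{thm:positive}
Let $3<q<\infty$ and $\underline B_{u,q}(\Omega)<\infty$. Assume that $u$ is either an eikonal field with values in a closed set $K\ne S^1$, or a bounded weak solution of Burgers' equation $\partial_tu+\partial_x(u^2/2)=0$. Then \eqref{eq:FV} holds, and
\begin{equation}\label{eq:local}
\lim_{\e\to0^+}\int\zeta\,d\mu^{u,q}_\e=2\int_{\J_u}\zeta\,[u]^q\,d\Haus^1\qquad\forall\,\zeta\in C_c(\Omega).
\end{equation}
\end{theorem}

For Burgers' equation with finite entropy production, \eqref{eq:FV} is contained in \cite{DOW}, and concentration of the entropy production was proved by Marconi \cite{M}. In Theorem \ref{thm:positive} the entropy production is not assumed to be a measure.

\begin{remark}(The complete picture)
Let $K\subset S^1$ be closed and $1\le q<\infty$. By Theorems \ref{thm:known}, \ref{thm:example} and \ref{thm:positive}, \emph{every $K$-valued eikonal field in $BV^q_{loc}$ satisfies \eqref{eq:FV} if and only if $q\le3$ or $K\neq S^1$.} We do not treat the smaller spaces $W^{1/q,q}$, nor the passage from vanishing mean oscillation to Lebesgue points.
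\end{remark}

\begin{remark}(Ideas of the proofs and their sources)
The size of a jump of $\nabla\phi$ is $2\sqrt{1-a^2}$, where $a$ is the derivative of $\phi$ along the jump line. One can replace $a$ by $a\pm\delta$ at the price of new jumps of size $\delta$ and of relative length $1/\delta$. This is a pattern of the kind used in \cite{ADM}. We iterate it on the same line, so that $a$ performs a random walk. After about $\delta^{-2}$ steps the walk is close to $\pm1$ and the original jump has almost disappeared. The total price is of order $f(\delta)/\delta^3$. A stopped random walk of slopes also underlies Kahane's construction of smooth singular measures \cite{K}.

Theorem \ref{thm:positive} is proved by measuring how far the potential is from being a viscosity solution in both directions of time. For earlier uses of viscosity solutions in such questions see \cite{CC,LO}.
\end{remark}

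Theorem \ref{thm:positive} is proved in Sections \ref{sec:pot} and \ref{sec:pos}. Theorem \ref{thm:AG} is proved in Section \ref{sec:removal}, and Theorems \ref{thm:main} and \ref{thm:example} in Section \ref{sec:ex}. Sections \ref{sec:removal} and \ref{sec:ex} do not use Sections \ref{sec:pot} and \ref{sec:pos}.

\section{Potentials and semigradients}\label{sec:pot}
In this section and the next one, points are written $z=(x,t)$. We put
\begin{equation}
H(p):=p_2+\tfrac12p_1^2,\qquad L(x,t):=\frac{x^2}{2t}\quad(t>0).
\end{equation}

\begin{definition}(Burgers potentials and semigradients)
A \emph{Burgers potential} on an open set $U$ is a locally Lipschitz function $h$ such that $H(\nabla h)=0$ a.e. and $v:=\partial_xh$ is bounded. We write $\Lambda:=\|v\|_\infty$ and
\begin{equation}
D_rh(x,t):=\frac{h(x+r,t)+h(x-r,t)-2h(x,t)}r.
\end{equation}
A vector $p$ is a \emph{subgradient} of $h$ at $z$ if $h(z+w)\ge h(z)+p\cdot w-o(|w|)$. Supergradients are defined by the opposite inequality. A \emph{semigradient} is either of the two.
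\end{definition}

Locally, the bounded weak solutions of Burgers' equation are exactly these functions $v$. Constants below may depend on $\Lambda$. Since $H$ is convex, mollifications of $h$ satisfy $H\le0$. Also $p\cdot(x,t)\le L(x,t)$ when $H(p)\le0$ and $t>0$. Hence
\begin{equation}\label{eq:action}
h(z)-h(w)\le L(z-w)\quad\text{if $[w,z]\subset U$ and $z$ is later than $w$.}
\end{equation}

\begin{lemma}(Size of $H$ on semigradients)\label{lem:semi}
Let $p$ be a semigradient of a Burgers potential $h$ at $z$. Then $|p_1|\le\Lambda$ and $|H(p)|\le C\omega_v(z)^{1/3}$. If $z\in\J_v$, then $p_1$ lies between $v^-(z)$ and $v^+(z)$, and $|H(p)|\le[v]^2/8$.
\end{lemma}

\begin{proof}
We treat a subgradient. The bound on $p_1$ is clear. Put $h_r(w):=(h(z+rw)-h(z))/r$, so that $h_r(w)\ge p\cdot w-o(1)$ on $B_1$.

Let $\gamma>\omega_v(z)$. For arbitrarily small $r$ there is $P=(c,-c^2/2)$ with $|c|\le\Lambda$ and $\|\nabla h_r-P\|_{L^1(B_1)}\le C\gamma$. The function $h_r(w)-P\cdot w$ is $C$-Lipschitz and vanishes at $0$, so Poincar\'e's inequality bounds it by $C\gamma^{1/3}$ on $B_1$. Thus $|p-P|\le C\gamma^{1/3}+o(1)$, while $H(P)=0$.

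If $z\in\J_v$, then $h_r$ converges to a function which is linear on two half-planes, with gradients $(v^\pm,-(v^\pm)^2/2)$. This function lies above $p\cdot w$, so $p$ is on the segment joining the two gradients. On that segment $H(p)=\frac12(p_1-v^-)(p_1-v^+)$.
\end{proof}

\begin{lemma}(Triangle lemma)\label{lem:triangle}
Let $h$ be a Burgers potential on $U$, and let $|D_rh(x,t)|\ge\lambda>0$. Put $\tau:=2r/\lambda$ and $C_0:=2\Lambda+3$, and assume that $B:=B_{C_0r/\lambda}(x,t)$ and $B_r(x,t)$ lie in $U$. Then there is a measurable $e:(t-\tau,t+\tau)\to[0,\infty)$ with $\int e\,ds\ge\lambda r/4$ and the following property. Whenever $e(s)>0$, there are $(y,s)\in B$ and a semigradient $p$ of $h$ at $(y,s)$ such that
\begin{equation}\label{eq:triangle}
|H(p)|=e(s),\qquad|x-y-p_1(t-s)|\le r.
\end{equation}
\end{lemma}

\begin{proof}
Since $-h(x,-t)$ is also a Burgers potential, we may assume $D_rh(x,t)\ge\lambda$. Put
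\[
c:=\frac{h(x+r,t)-h(x-r,t)}{2r},\qquad w:=(x-c\tau,t-\tau),\qquad\chi:=L(\cdot-w).
\]
Let $T$ be the triangle with vertices $w$ and $(x\pm r,t)$. It lies in $B$, because $|c|\le\Lambda$ and $\lambda\le2\Lambda$. The function $\chi$ is Lipschitz on $T$ and satisfies $H(\nabla\chi)=0$.

We have $\chi(x\pm r,t)-\chi(x,t)=\pm cr+\lambda r/4$. Hence $h-\chi$ takes the same value $A$ at the two points $(x\pm r,t)$, and $(h-\chi)(x,t)\le A-\lambda r/4$. By \eqref{eq:action}, $h-\chi$ is nonincreasing along every ray from $w$. So $h-\chi\ge A$ on the two lateral sides of $T$.

Let $g(s)$ be the minimum of $h-\chi$ over the section of $T$ at time $s$. Then $g$ is Lipschitz, $g(t-\tau)\ge A$ and $g(t)\le A-\lambda r/4$. Put $e(s):=|g'(s)|$ if $s\in(t-\tau,t)$, $g(s)<A$ and $g'(s)$ exists, and put $e(s):=0$ otherwise. Then $\int e\ge\lambda r/4$.

If $e(s)>0$, the minimum is attained at an interior point $(y,s)$ of $T$. Near that point $h\ge\chi+g$, with equality at the point. So $p:=\nabla\chi(y,s)+(0,g'(s))$ is a subgradient, and $H(p)=g'(s)$. Finally, $p_1$ is the speed of the ray from $w$ through $(y,s)$, and this ray meets the top side of $T$.
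\end{proof}

\begin{lemma}(Liouville lemma)\label{lem:Liouville}
Let $V$ be the plane, or an open half-plane bounded by a line $\ell$ through the origin. Let $h$ be a Burgers potential on $V$ all of whose semigradients satisfy $H(p)=0$. In the second case assume that the continuous extension of $h$ is linear on $\ell$. Then $v$ is constant.
\end{lemma}

\begin{proof}
Lemma \ref{lem:triangle} gives $|D_rh(z)|\le C_0r/d$ whenever $r<d<\dist(z,\partial V)$. Thus $|\partial_xv|\le C_0/\dist(\cdot,\partial V)$, and $\partial_tv=-v\,\partial_xv$. This settles the case of the plane.

In a half-plane, $v$ is a locally Lipschitz solution. It is therefore constant along the line through $z$ with speed $v(z)$, and equality holds in \eqref{eq:action} along this line. If the line meets $\ell$ at an earlier time, then
\[
h(z)=A_+(z):=\inf\{h(w)+L(z-w):\ w\in\ell\text{ earlier than }z\}.
\]
We have $A_+(\theta z+w)=\theta A_+(z)+h(w)$ for $\theta>0$ and $w\in\ell$. So $A_+$ is linear on $V$ as soon as it is finite at one point. In the same way, $h$ agrees with a second linear function at all points whose line meets $\ell$ at a later time. At the remaining points the line is parallel to $\ell$, which determines $v$. Hence $v$ takes at most three values a.e. Being continuous, it is constant.
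\end{proof}

The next lemma is the classical passage to light-cone coordinates on the graph of $\phi$.

\begin{lemma}(Reduction to Burgers' equation)\label{lem:change}
Let $Q$ be an open square with sides parallel to the axes, and let $\nabla\phi=(\cos\theta,\sin\theta)$ on $Q$ with $|\theta|\le\theta_0<\pi$. Put $u:=\nabla^\perp\phi$. Then
\[
\Psi(x_1,x_2):=\big(x_2,\tfrac12(\phi+x_1)\big)
\]
is a bi-Lipschitz map of $Q$ onto an open set, and $h:=(\phi-x_1)\circ\Psi^{-1}$ is a Burgers potential with $v\circ\Psi=2\tan(\theta/2)$. Moreover $\Psi(\Sing'_u)=\Sing'_v$ and $\Psi(\J_u)=\J_v$, the sizes $[u]$ and $[v]\circ\Psi$ are comparable, and
\begin{equation}\label{eq:change}
\mu_\e^{u,q}(A)\le C\mu_{C\e}^{v,q}(\Psi(A)),\qquad\mu_\e^{v,q}(\Psi(A))\le C\mu^{u,q}_{C\e}(A).
\end{equation}
\end{lemma}

\begin{proof}
The map $\Psi$ is bi-Lipschitz because $\partial_1(\phi+x_1)\ge1+\cos\theta_0>0$. We have $dx=dx_2$ and $2\,dt=(1+\cos\theta)\,dx_1+\sin\theta\,dx_2$. Therefore
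\[
d(\phi-x_1)=2\tan(\theta/2)\,dx-2\tan^2(\theta/2)\,dt,
\]
which is the equation for $h$. Since $v\circ\Psi$ is a bi-Lipschitz function of $u$, a change of variables gives \eqref{eq:change} and the assertion on $\Sing'$.

At a point of $\J_u$ the rescalings of $\Psi$ converge to a bi-Lipschitz map which is linear on each side of the jump line. This map sends the two half-planes onto two half-planes, so the image point lies in $\J_v$, with the corresponding one-sided values. The same argument applies to $\Psi^{-1}(x,t)=(t-h/2,x)$.
\end{proof}

\section{Properties of $BV^q$-solutions which omit an arc}\label{sec:pos}
In this section $h$ is a Burgers potential on a bounded open set $U$, and $\underline B_{v,q}(U)<\infty$. We first prove the fine property (Theorem \ref{thm:fine}), and then use it to prove the jump formula.

\subsection{Fine properties of $BV^q$-solutions}
\begin{theorem}\label{thm:fine}
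If $1\le q<\infty$, then $\Haus^1(\Sing'_v\setminus\J_v)=0$.
\end{theorem}

\begin{proof}
We show that at almost every point the blow-ups of $h$ satisfy the assumptions of Lemma \ref{lem:Liouville}.

\textbf{Step 1:}
By Theorem \ref{thm:HP}, the Borel sets $\Sigma_n:=\{\omega_v>1/n\}$ have finite length. By Theorem \ref{thm:GMT} we can write $\Sigma_n=R_n\cup P_n$, where $P_n$ is purely unrectifiable and all the $R_n$ are covered by countably many $C^1$ curves $\Gamma_i$. By the same theorem there is $\kappa$ with $|\kappa|\le1/(2\Lambda+2)$ such that the function $s(x,t):=t+\kappa x$ maps every $P_n$ onto a null set.

For $\Haus^1$ a.e. $z\in U$ there is a set $\Gamma$ such that
\begin{equation}\label{eq:density}
\Haus^1\big((R_n\setminus\Gamma)\cap B_r(z)\big)=o(r)\qquad\forall\,n.
\end{equation}
Here $\Gamma=\emptyset$ if $z\notin\bigcup_i\Gamma_i$. Otherwise $\Gamma$ is a curve $\Gamma_i$ through $z$, and we may also assume that $h|_\Gamma$ is differentiable at $z$. Fix such a point. Let $\ell$ be the line through the origin parallel to $\Gamma$ at $z$, with $\ell=\emptyset$ if $\Gamma=\emptyset$. Let $h_0$ be a locally uniform limit of $h_k(w):=(h(z+r_kw)-h(z))/r_k$, where $r_k\to0$.

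\textbf{Step 2:}
We claim that $H(p)=0$ for every semigradient $p$ of $h_0$ at a point $w_0\notin\ell$. Suppose that $p$ is a subgradient and $\gamma:=|H(p)|/3>0$. For a supergradient one replaces minima by maxima.

Take $\chi\in C^1$ such that $\nabla\chi(w_0)=p$ and $h_0-\chi$ has a strict local minimum at $w_0$. In the coordinates $(x,s)$ choose a closed rectangle $I\times I'$ centred at $w_0$ and disjoint from $\ell$. Take it so small that on it $w_0$ is the only minimum point, $|\nabla\chi-p|\le1$ and $|H(\nabla\chi)-H(p)|\le\gamma$. After shrinking $I'$, for large $k$ and all $s\in I'$ the minimum
\[
g_k(s):=\min_{I\times\{s\}}(h_k-\chi)
\]
is attained in the interior of $I$.

If $g_k'(s)$ exists, then $p':=\nabla\chi+g_k'(s)(\kappa,1)$ is a subgradient of $h_k$ at a minimum point. By the choice of $\kappa$,
\[
H(p')-H(\nabla\chi)=\vartheta\,g_k'(s)\quad\text{with }\vartheta\in[\tfrac12,\tfrac32].
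\]
By Lemma \ref{lem:semi} we can fix $n$ such that $|H|\le\gamma$ on all semigradients of $h$ at points outside $\Sigma_n$. For large $k$ the rescaled curve $\Gamma$ misses the rectangle. By \eqref{eq:density} and the choice of $\kappa$, the set of $s$ for which $I\times\{s\}$ meets the rescaled $\Sigma_n$ has measure $o(1)$. For almost all other $s$, we get $|g_k'(s)|\ge\gamma/2$, and $g_k'(s)$ has the sign of $-H(p)$.

The $g_k$ are uniformly Lipschitz, so their limit is strictly monotone. But this limit has a minimum at the centre of $I'$. The claim follows.

\textbf{Step 3:}
By Step 2, $H(\nabla h_0)=0$ a.e. Hence both $\partial_xh_k$ and $(\partial_xh_k)^2=-2\partial_th_k$ converge weakly to the corresponding expressions for $h_0$. So $\partial_xh_k\to\partial_xh_0$ in $L^2_{loc}$.

If $\Gamma=\emptyset$, Lemma \ref{lem:Liouville} shows that every such limit is constant, so $z\notin\Sing'_v$.

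Otherwise $h_0$ is linear on $\ell$. Its derivative $a$ in the direction $\nu$ of $\ell$ does not depend on the sequence $r_k$. By Lemma \ref{lem:Liouville}, $\partial_xh_0$ equals a constant $c$ on each side of $\ell$, and $(c,-c^2/2)\cdot\nu=a$. This equation has at most two roots, so $h$ has at most four blow-ups at $z$. The set of blow-ups is connected, being the limit set of a continuous precompact curve. Hence the blow-up is unique, and either $z\in\J_v$ or $z\notin\Sing'_v$.
\end{proof}

\subsection{Jumps of $BV^q$-solutions}
\begin{proposition}\label{prop:far}
Let $3<q<\infty$ and $U'\subset\subset U$. For every compact $\Gamma\subset\J_v$ of finite length,
\begin{equation}\label{eq:far}
\lim_{M\to\infty}\limsup_{\e\to0^+}\mu_\e^{v,q}\big(\{z\in U':\dist(z,\Gamma)>M\e\}\big)\le C\int_{\J_v\setminus\Gamma}[v]^q\,d\Haus^1,
\end{equation}
where $C$ does not depend on $\Gamma$.
\end{proposition}

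\begin{proof}
Let $V$ be the set in \eqref{eq:far} and let $V^+$ be its $10\e$-neighbourhood. For $M\ge20$ and small $\e$, the set $V^+$ is at distance at least $M\e/2$ from $\Gamma$, and at least a fixed $d>0$ from $\partial U$. Let $0<r\le\e$.

\textbf{Step 1:}
For $\lambda>C_0r/d$ put $A_\lambda:=\{z\in V^+:|D_rh(z)|\ge\lambda\}$ and $\tau:=2r/\lambda$. Apply Lemma \ref{lem:triangle} at $z=(x,t)\in A_\lambda$. The times with $e(s)\le\lambda^2/32$ contribute at most $\lambda r/8$ to $\int e$, so the other times contribute at least $\lambda r/8$.

By Theorem \ref{thm:fine}, almost every line of constant time misses $\Sing'_v\setminus\J_v$. By Lemma \ref{lem:semi}, for a.e. $s$ with $e(s)>\lambda^2/32$ the point $(y,s)$ in \eqref{eq:triangle} is therefore a jump point with $[v]^2\ge8e(s)$. Writing $\bar v:=(v^++v^-)/2$, we have at this point
\begin{equation}\label{eq:cond}
[v]>\lambda/2,\qquad|t-s|\le\tau,\qquad|x-y-\bar v\,(t-s)|\le2[v]\tau.
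\end{equation}
Let $J(z)$ be the set of jump points in $B_{C_0r/\lambda}(z)$ which satisfy \eqref{eq:cond}. The slicing inequality of Theorem \ref{thm:GMT} gives $\lambda r\le\int_{J(z)}[v]^2d\Haus^1$.

For a fixed jump point, the set of $z$ satisfying \eqref{eq:cond} has area at most $8[v]\tau^2$. Integrating over $z\in A_\lambda$, we obtain
\begin{equation}\label{eq:level}
\Leb^2(A_\lambda)\le\frac{32\,r}{\lambda^3}\int_{\J_v\cap\{[v]>\lambda/2\}}[v]^3\,d\Haus^1.
\end{equation}
If $\lambda>2C_0/M$, then $J(z)$ misses $\Gamma$, and $\J_v$ can be replaced by $\J_v\setminus\Gamma$ in \eqref{eq:level}.

Multiply by $q\lambda^{q-1}$ and integrate in $\lambda$, using the trivial bound $\Leb^2(U)$ for $\lambda\le C_0r/d$. Since $q>3$, this gives
\begin{equation}\label{eq:second}
\int_{V^+}|D_rh|^q\le Cr\,\Theta,\qquad\Theta:=\int_{\J_v\setminus\Gamma}[v]^qd\Haus^1+\frac{\Haus^1(\Gamma)}{M^{q-3}}+\frac{\Leb^2(U)\,\e^{q-1}}{d^q}.
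\end{equation}

\textbf{Step 2:}
Put $v_r(x,t):=(h(x+r,t)-h(x,t))/r$. Then, almost everywhere,
\begin{align*}
v_r(x,t)-v(x,t)&=\frac12\sum_{j\ge1}D_{2^{-j}r}h(x+2^{-j}r,t),\\
v_r(x+r,t)-v_r(x,t)&=D_rh(x+r,t),\\
v_r(x,t+r)-v_r(x,t)&=-\frac1{2r}\int_t^{t+r}\big(v^2(x+r,s)-v^2(x,s)\big)\,ds.
\end{align*}
By \eqref{eq:second}, the first two identities bound the $L^q$ norm of $v(x+r,t)-v(x,t)$ on the $6\e$-neighbourhood of $V$ by $C(r\Theta)^{1/q}$. The first and third then give the same bound for $v(x,t+r)-v(x,t)$ on the $3\e$-neighbourhood. Hence
\[
\int_V|v(z+\xi)-v(z)|^qdz\le C|\xi|\Theta\qquad\text{for }|\xi|\le\e.
\]
So $\mu_\e^{v,q}(V)\le C\Theta$, which gives \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Both assertions are local, so we may assume that $\Omega$ is a square. In the case of Burgers' equation, Theorem \ref{thm:fine} and Proposition \ref{prop:far} apply to $v=u$. In the eikonal case we first rotate the axes so that Lemma \ref{lem:change} applies, and this lemma transfers both results to $u$. Thus \eqref{eq:FV} holds, and \eqref{eq:far} holds for $u$. It remains to prove \eqref{eq:local} for $\zeta\ge0$.

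Write $\mu_\e=\mu_\e^{u,q}$. The lower bound follows from Theorem \ref{thm:HP} on the open sets $\{\zeta>s\}$ and Fatou's lemma.

For the upper bound, note that $J_\eta:=\{z\in\J_u:[u]>\eta\}$ has finite length and is rectifiable (Theorems \ref{thm:HP} and \ref{thm:DelNin}). By Theorem \ref{thm:GMT} and Egorov's theorem we can choose $\eta$ and a compact $\Gamma\subset J_\eta$ with two properties: $\int_{\J_u\setminus\Gamma}[u]^qd\Haus^1$ is as small as we wish, and $\Haus^1(J_\eta\cap B_r(w))/(2r)\to1$ uniformly for $w\in\Gamma$.

Let $N>M$. If $\dist(z,\Gamma)\le M\e$, then $\Haus^1(J_\eta\cap B_{N\e}(z))\ge(2-o(1))(N-M)\e$. By Fubini's theorem,
\[
\int_{\{\dist(\cdot,\Gamma)\le M\e\}}\zeta\,d\mu_\e\le\frac{1+o(1)}{2(N-M)}\int_{J_\eta}\left(\frac1\e\int_{B_{N\e}(w)}\zeta\,d\mu_\e\right)d\Haus^1(w).
\]
The expression in brackets is bounded uniformly in $w$ and $\e$. It converges to $\zeta(w)\,\mu_1^{u_w,q}(B_N)$, where $u_w$ is the two-valued blow-up of $u$ at $w$. The measure $\mu_1^{u_w,q}$ has mass $[u]^q\int_{B_1}|\xi_1|/|\xi|\,d\xi=2[u]^q$ per unit length of the jump line. So the limit is at most $4N\zeta(w)[u]^q$.

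By dominated convergence, and letting $N\to\infty$, the upper limit of the left-hand side is at most $2\int_{\J_u}\zeta[u]^qd\Haus^1$. The remaining part of $\int\zeta\,d\mu_\e$ is as small as we wish by \eqref{eq:far}.
\end{proof}

\section{Removal of jumps}\label{sec:removal}
In this section $Q$ is an open square, and $f:[0,2]\to[0,\infty)$ is nondecreasing, Lipschitz and satisfies \eqref{eq:f}. The main result is Proposition \ref{prop:removal}. It makes the line energy of a solution arbitrarily small while keeping its increments under control at all scales.

\subsection{Polygonal solutions and blocks}
\begin{definition}(Polygonal solutions and walls)
A \emph{polygonal solution} is a continuous function on $\overline Q$ which is affine, with unit gradient, on each of finitely many convex polygons covering $\overline Q$. A \emph{wall} of $\phi$ is an open segment $W\subset Q$ near which
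\begin{equation}\label{eq:wall}
\phi=c+ax\pm b|y|,\qquad b=\sqrt{1-a^2}>0,
\end{equation}
in Cartesian coordinates with $W\subset\{y=0\}$. We call $a$ its \emph{slope} and denote its length by $|W|$. The wall is a \emph{valley} if the sign is $+$.
\end{definition}

Up to finitely many points, $\J_{\nabla\phi}$ is a finite union of disjoint walls, and $[\nabla\phi]=2b$ on a wall. Define
\begin{align}
E(\phi;A)&:=\int_{\J_{\nabla\phi}\cap A}f([\nabla\phi])\,d\Haus^1,\qquad E(\phi):=E(\phi;Q),\\
F(\phi,\xi)&:=\frac1{|\xi|}\int_{Q\cap(Q-\xi)}f\big(|\nabla\phi(z+\xi)-\nabla\phi(z)|\big)\,dz.
\end{align}
The segment $[z,z+\xi]$ meets a given wall $W$ for $z$ in a set of area at most $|W||\xi|$. It meets two of the walls only for $z$ in a set of area $O(|\xi|^2)$. Hence a polygonal solution satisfies
\begin{equation}\label{eq:FE}
\limsup_{\xi\to0}F(\phi,\xi)\le E(\phi).
\end{equation}

\begin{lemma}\label{lem:dense}
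Every $1$-Lipschitz function $\psi$ on $\overline Q$ is a uniform limit of polygonal solutions.
\end{lemma}

\begin{proof}
Choose finitely many unit vectors $e_j$ such that $P(z):=\max_je_j\cdot z\ge(1-\e)|z|$, and a finite $\e$-net $\{z_i\}$ of $\overline Q$. Then $\phi(z):=\min_i\big(\psi(z_i)+P(z-z_i)\big)$ is a polygonal solution, and $-\e\operatorname{diam}Q\le\phi-\psi\le2\e$.
\end{proof}

\begin{definition}(Blocks)
Consider the valley $ax+b|y|$. Let $0<\delta<1-|a|$ and $\sigma\in\{1,-1\}$. Put $b_\pm:=\sqrt{1-(a\pm\delta)^2}$ and
\begin{equation}\label{eq:block}
g(x,y):=\Big(\min\big\{\delta(1+x)+(\sigma b_+-b)|y|,\ \ \delta(1-x)+(\sigma b_--b)|y|\big\}\Big)_+.
\end{equation}
A \emph{block of type $(\delta,\sigma)$ and size $r$} is a function $r\,g((x-x_0)/r,y/r)$. Its \emph{base} is $[x_0-r,x_0+r]\times\{0\}$. To \emph{insert} it is to add it to $\phi$. On a wall which is not a valley we do the same with $-\phi$.
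\end{definition}

The gradient of $ax+b|y|+g$ takes only the values $(a,\pm b)$, $(a+\delta,\pm b_+)$ and $(a-\delta,\pm b_-)$, which are unit vectors. Since $(\sqrt{1-a^2})''\le-1$, we have $\kappa:=2b-\sigma(b_++b_-)\ge\delta^2$. So $g$ is supported in the two triangles with common base $[-1,1]\times\{0\}$ and apexes $(X,\pm Y)$, where
\begin{equation}
X=\frac{\sigma(b_--b_+)}\kappa,\qquad Y=\frac{2\delta}\kappa.
\end{equation}
The two halves of the base become walls with slopes $a+\delta$ and $a-\delta$. Six \emph{new walls} appear: the four sides, and the two segments from the origin to the apexes. The formulas above give the following.

\begin{itemize}
\item[(B1)] Let $\sigma=1$, $|a|\le1-\alpha$ and $\delta\le\alpha/2$. Then $|\nabla g|\le C_\alpha\delta$ and $|X|,Y\le C_\alpha/\delta$. After enlarging $C_\alpha$, and for small $\delta$, the energy of the new walls is at most $C_\alpha f(C_\alpha\delta)/\delta$ times the length of the base.
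\item[(B2)] Let $\sigma=-1$, $|a|\le1/2$ and $\delta\le1/4$. Then $|X|,Y\le C\delta$ with an absolute constant. The four sides are valleys. The jumps across them and across the base have size $2b+O(\delta)$. Inside the two triangles, $ax+b|y|+g$ is a decreasing function of $|y|$.
\end{itemize}

\begin{lemma}(Moves)\label{lem:move}
Let $W$ be a wall of a polygonal solution $\phi$, with slope $a$. Let $0<\delta<1-|a|$, $\sigma=\pm1$ and $0<\e\le1/2$. One can insert finitely many nonoverlapping blocks of type $(\delta,\sigma)$ such that:

1. their bases lie in $W$ and have total length at least $(1-\e)|W|$, and their supports have diameter less than $\e$ and lie in the region where \eqref{eq:wall} holds;

2. the resulting polygonal solution $\phi'$ satisfies
\begin{equation}\label{eq:move}
F(\phi',\xi)\le\max\{F(\phi,\xi),E(\phi),E(\phi')\}+\e\qquad\forall\,\xi\neq0.
\end{equation}
We call this operation a \emph{move with tolerance $\e$}.
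\end{lemma}

\begin{proof}
The idea is to treat short pieces of $W$ one after another, each at a much finer scale than the previous one. Choose disjoint compact segments $I_1,\dots,I_k\subset W$, each of length at most $\gamma$, with total length at least $(1-\e)|W|$. Choose disjoint neighbourhoods of them on which \eqref{eq:wall} holds.

Put $\phi_0:=\phi$. To obtain $\phi_j$ from $\phi_{j-1}$, divide $I_j$ into $n_j$ equal parts and insert a block on each part. These blocks touch only at the ends of their bases, since they are translates along $W$ and their horizontal sections are shorter than the base. For large $n_j$ they are small and lie in the chosen neighbourhood.

Put $g_j:=\phi_j-\phi_{j-1}$. By scaling, there are constants $c_1,c_2$, depending only on $a,\delta,\sigma,f$, such that
\[
E(\phi_j)-E(\phi_{j-1})=c_1|I_j|,\qquad|D^2g_j|(\R^2)=c_2|I_j|.
\]
In particular $E(\phi_j)$ is monotone in $j$ and independent of the $n_j$, so it is at most $E^*:=\max\{E(\phi_0),E(\phi_k)\}$. Also $\|\nabla g_j\|_{L^1}\to0$ as $n_j\to\infty$, and
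\begin{equation}\label{eq:twobounds}
|F(\phi_j,\xi)-F(\phi_{j-1},\xi)|\le\operatorname{Lip}(f)\min\left\{c_2\gamma,\ \frac{2\|\nabla g_j\|_{L^1}}{|\xi|}\right\}.
\end{equation}

Take $\gamma$ such that $\operatorname{Lip}(f)\,c_2\gamma\le\e/4$. By \eqref{eq:FE} and the first bound in \eqref{eq:twobounds}, there is $\rho_j>0$, depending only on $\phi_{j-1}$ and $\e$, such that $F(\phi_j,\xi)\le E^*+\e/2$ for $|\xi|\le\rho_j$. By the second bound we can then choose $n_j$ so that $F(\phi_j,\xi)\le F(\phi_{j-1},\xi)+\e/(2k)$ for $|\xi|>\rho_j$. Induction on $j$ gives \eqref{eq:move} for $\phi':=\phi_k$.
\end{proof}

\begin{remark}(Chains of moves)\label{rem:chain}
Suppose that $\phi'$ is obtained from $\phi$ by finitely many moves whose tolerances have sum at most $\e$, and that the energy is at most $E^*$ before and after each move. Then $F(\phi',\xi)\le\max\{F(\phi,\xi),E^*\}+\e$ for all $\xi$, and $|\phi'-\phi|\le2\e$. The number of moves need not be known in advance, since we may give the $i$-th move a tolerance at most $2^{-i}\e$.
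\end{remark}

\subsection{The random walk of slopes}
\begin{proposition}\label{prop:removal}
Let $\phi$ be a polygonal solution, let $Z\subset Q$ be a finite, possibly empty, union of compact segments, and let $\e>0$. There is a polygonal solution $\phi'$ such that:

1. $\phi'=\phi$ near $Z\cup\partial Q$, $\ |\phi'-\phi|\le\e\dist(\cdot,Z\cup\partial Q)$, and $\|\nabla\phi'-\nabla\phi\|_{L^1}\le\e$;

2. $E(\phi';Q\setminus Z)\le\e$;

3. $F(\phi',\xi)\le\max\{F(\phi,\xi),E(\phi)\}+\e$ for all $\xi\ne0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:}
We first treat a single wall $W$. Let $\eta>0$. Choose $\alpha\in(0,1/2)$ with $f(2\sqrt{2\alpha})\le\eta$. By \eqref{eq:f}, choose a small $\delta\le\alpha/2$ with
\begin{equation}\label{eq:delta}
C_\alpha f(C_\alpha\delta)\le\eta\,\delta^3.
\end{equation}
During the process below, the segment $W$ is a finite union of walls and points. Call one of these walls \emph{active} if its slope satisfies $|a|\le1-\alpha$. A \emph{round} consists of one move of type $(\delta,1)$ on each of the walls which are active at the beginning of the round.

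A block replaces the slope $a$ by $a+\delta$ and $a-\delta$ on the two halves of its base. So it increases $\int_Wa^2\,d\Haus^1$ by $\delta^2$ times the length of the base. This integral never exceeds $|W|$. Hence the bases of all blocks, in all rounds, have total length at most $|W|/\delta^2$. By (B1) and \eqref{eq:delta}, all the new walls together have energy at most
\begin{equation}
\frac{|W|}{\delta^2}\cdot\frac{C_\alpha f(C_\alpha\delta)}\delta\le\eta|W|.
\end{equation}

In each round the bases cover at least half of the active length. So after finitely many rounds the active length is less than $\eta|W|/(1+f(2))$, and we stop. The other walls in $W$ have jumps of size at most $2\sqrt{2\alpha}$.

Thus the energy of $W$ together with the new walls is at most $3\eta|W|$ at the end. Before and after each move it is at most $(f(2)+\eta)|W|$.

\textbf{Step 2:}
Choose walls $W_1,\dots,W_k$ whose closures are disjoint, lie in walls of $\phi$ and miss $Z$, such that
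\[
f(2)|W_i|\le\e/4,\qquad E\Big(\phi;Q\setminus\Big(Z\cup\bigcup_iW_i\Big)\Big)\le\e/2.
\]
Choose $\eta$ with $3\eta\sum_i|W_i|\le\e/4$. Apply Step 1 to $W_1,\dots,W_k$ in turn, with tolerances whose total sum is at most $\e'$. All changes take place in the $\e'$-neighbourhoods of the $W_i$, which are disjoint for small $\e'$. This gives assertion 2.

The energy stays below $E(\phi)+\e/2$ throughout, because only one of the walls $W_i$ is being treated at any time. By Remark \ref{rem:chain}, assertions 1 and 3 hold for small $\e'$.
\end{proof}

\begin{remark}
The walk ends near both $a=1$ and $a=-1$, and on the way $\nabla\phi$ sweeps out the whole circle as $\alpha,\delta\to0$. This is why there is no conflict with Theorem \ref{thm:positive}.
\end{remark}

\subsection{Line energies and Aviles--Giga functionals}
\begin{proof}[Proof of Theorem \ref{thm:AG}]
Take a square $Q\supset\overline\Omega$. Every $1$-Lipschitz function $\psi$ on $\Omega$ has a $1$-Lipschitz extension to $\overline Q$. Assertion 1 now follows from Lemma \ref{lem:dense} and Proposition \ref{prop:removal} with $Z=\emptyset$.

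For assertion 2 take $f(t)=t^{\beta+1}$. We claim that for every polygonal solution $\phi$ there are smooth $\phi_\e\to\phi$, uniformly on $\overline\Omega$, with
\begin{equation}\label{eq:upper}
\limsup_{\e\to0^+}I^\beta_\e(\phi_\e)\le C_\beta E(\phi).
\end{equation}
Let $W_i$ be the maximal walls of $\phi$, let $j_i$ be the sizes of their jumps, and put $\lambda_i:=j_i^{1-\beta}$. Let $\rho_r$ be a radial mollifier of radius $r$. Given $\gamma>0$, choose a smooth partition of unity $\{\zeta_i\}$ with $\zeta_i=1$ near a compact segment $W_i'\subset W_i$, where $\sum_i\Haus^1(W_i\setminus W_i')\le\gamma$. Put
\[
\phi_\e:=\sum_i\zeta_i\,(\phi*\rho_{\lambda_i\e}).
\]
At distance more than $\e\max_i\lambda_i$ from the walls we have $\phi_\e=\phi$, and there is no energy.

Along $W_i'$ the energy is confined to a strip of width $2\lambda_i\e$. There $\nabla\phi_\e$ lies on a chord of $S^1$ of length $j_i$, so $0\le1-|\nabla\phi_\e|^2\le j_i^2$. Also $|\nabla^2\phi_\e|\le Cj_i/(\lambda_i\e)$. The energy per unit length is therefore at most
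\[
C\big(j_i^2/\lambda_i+\lambda_ij_i^{2\beta}\big)=2C\,j_i^{\beta+1}.
\]
The remaining region has area at most $C'\gamma\e+O(\e^2)$. On it $|\nabla\phi_\e|\le1+O(\e)$ and $|\nabla^2\phi_\e|\le C'/\e+O(1)$. Here $C'$ depends on $\phi$ but not on $\gamma$. Taking $\gamma$ small proves \eqref{eq:upper}.

By assertion 1, \eqref{eq:upper} and a diagonal argument, for every $1$-Lipschitz $\psi$ there are $\phi_\e\to\psi$ uniformly with $I_\e^\beta(\phi_\e)\to0$. Conversely, along a sequence of bounded energy $|\nabla\phi_\e|\to1$ in $L^\beta$. So every $L^1$ limit $\psi$ of such a sequence has $|\nabla\psi|\le1$, and is $1$-Lipschitz because $\Omega$ is convex. This identifies the $\Gamma$-limit.

Finally, for $\psi=0$ we have $\nabla\phi_\e\rightharpoonup0$ and $|\nabla\phi_\e|\to1$ in $L^\beta$. This excludes convergence in measure.
\end{proof}

\section{Examples of singular $BV^q$-solutions}\label{sec:ex}
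In this section $f(t):=t^3/\log(4/t)$ and $f(0):=0$. This function satisfies the assumptions of Section \ref{sec:removal}, and $t^q\le C_qf(t)$ on $[0,2]$ for every $q>3$. For $u=\nabla^\perp\phi$ with $|\nabla\phi|=1$, it follows that
\begin{equation}\label{eq:BF}
\overline B_{u,q}(Q)\le\pi C_q\limsup_{\xi\to0}F(\phi,\xi).
\end{equation}

\subsection{Solutions with vanishing Besov constant}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a square $Q\supset\Omega$ and extend $\psi$. By Lemma \ref{lem:dense} there is a polygonal solution $\phi_0$ with $|\phi_0-\psi|<\eta/2$. Obtain $\phi_{k+1}$ from $\phi_k$ by Proposition \ref{prop:removal}, with $Z=\emptyset$ and $\e=\e_k:=2^{-k}\e_0$.

Then $\phi_k\to\phi$ uniformly and $\nabla\phi_k\to\nabla\phi$ in $L^1$. So $|\nabla\phi|=1$ a.e., and $|\phi-\psi|<\eta$ if $\e_0$ is small. For $j\ge k\ge1$ we have $E(\phi_j)\le\e_{k-1}$. Iterating assertion 3 of the proposition and passing to the limit gives
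\[
F(\phi,\xi)\le\max\{F(\phi_k,\xi),\e_{k-1}\}+2\e_k\qquad\forall\,\xi\ne0.
\]
By \eqref{eq:FE}, $\limsup_{\xi\to0}F(\phi,\xi)\le4\e_k$ for every $k$. Hence $F(\phi,\xi)\to0$. The remaining assertions follow from \eqref{eq:BF} and Theorem \ref{thm:HP}.
\end{proof}

\begin{remark}
The construction preserves the boundary values of $\phi_0$. Starting from $\phi_0=\dist(\cdot,\partial Q)$, we get a solution of $|\nabla\phi|=1$ in a square, with $\phi=0$ on the boundary, such that $\overline B_{\nabla\phi,q}(Q)=0$ for every $q>3$.
\end{remark}

\subsection{A solution with a purely unrectifiable singular set}
\begin{proof}[Proof of Theorem \ref{thm:example}]
We repeatedly split a valley by blocks with $\sigma=-1$. We keep two sides of each block, and remove all other jumps by Proposition \ref{prop:removal}. Put $\delta_k:=2^{-k}\delta_0$, where $\delta_0$ is a small absolute constant. In Steps 1--4 all constants are absolute.

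\textbf{Step 1:} \emph{Construction.}
We construct polygonal solutions $\phi_k$, sets $Z_k$ and numbers $\lambda_k\le1/2$. Each $Z_k$ is a finite union of disjoint compact segments, each contained in a valley of $\phi_k$, and
\begin{equation}\label{eq:cone}
\phi_k(w)\ge\phi_k(z)-\lambda_k|w-z|\qquad\forall\,z\in Z_k,\ w\in Q.
\end{equation}
We start from $\phi_0=|x_2|$, $Z_0=[-\frac12,\frac12]\times\{0\}$ and $\lambda_0=0$.

Let $\phi_k$ and $Z_k$ be given. By \eqref{eq:cone}, the slopes on $Z_k$ satisfy $|a|\le\lambda_k\le1/2$. Choose $d_k\in(0,1)$ so that the $2d_k$-neighbourhoods of the segments of $Z_k$ are disjoint subsets of $Q$ on which \eqref{eq:wall} holds. For $k\ge1$ require also that $d_k\le\delta_{k-1}r$ for the size $r$ of every block with $\sigma=-1$ used at the previous stage.

Apply a move of type $(\delta_k,-1)$ to the interior of each segment of $Z_k$, with tolerances of sum $\e_k\le\delta_kd_k$. Call the result $\phi_k'$. In each block take the two sides which meet at the left end of the base, and cut off a fraction $\delta_k$ of each of them at both ends. Let $Z_{k+1}$ be the union of the resulting compact segments. Finally, obtain $\phi_{k+1}$ from $\phi_k'$ by Proposition \ref{prop:removal}, with $Z=Z_{k+1}$ and $\e=\e_k'\le\e_k$. By (B2), the segments of $Z_{k+1}$ lie in valleys of $\phi_{k+1}$.

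We check \eqref{eq:cone} for $k+1$. Use the coordinates of \eqref{eq:wall} along a segment of $Z_k$. By (B2), the blocks on this segment occupy the region $|y|<T(x)$, where $T\ge0$ is $C\delta_k$-Lipschitz and vanishes outside the bases. In the $2d_k$-neighbourhood of the segment,
\[
\phi_k'(x,y)\ge c+ax+bT(x),\qquad\text{with equality if }|y|=T(x).
\]
Let $z=(x,\pm T(x))\in Z_{k+1}$. For $|w-z|\le d_k$ we conclude that
\begin{equation}\label{eq:cone2}
\phi_k'(w)\ge\phi_k'(z)-(\lambda_k+C\delta_k)|w-z|.
\end{equation}
For $|w-z|>d_k$, inequality \eqref{eq:cone2} follows from \eqref{eq:cone} at the point $(x,0)$, because $\phi_k'\ge\phi_k$, $\phi'_k(z)=\phi_k(z)$ and $T(x)\le\delta_kd_k$. Assertion 1 of Proposition \ref{prop:removal} now gives \eqref{eq:cone} with $\lambda_{k+1}=\lambda_k+C\delta_k$. These numbers stay below $1/2$ if $\delta_0$ is small.

We take $\e_k$ and $\e_k'$ so small that $\nabla\phi_k$ converges in $L^1$. They will be reduced further in Step 5. Let $\phi$ be the uniform limit of $\phi_k$, and put $u:=\nabla^\perp\phi$. The closed $d_k$-neighbourhoods $N_k$ of $Z_k$ decrease, and we put $Z:=\bigcap_kN_k$.

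\textbf{Step 2:} \emph{$u\in BV^q(Q)$ for $q>3$, and $Z\subset\Sing''_u$.}
By (B2), the part of $Z_{k+1}$ in a block has $1+O(\delta_k)$ times the length of the base. So $\Haus^1(Z_{k+1})=(1+O(\delta_k))\Haus^1(Z_k)$, and $1/2\le\Haus^1(Z_k)\le2$ for all $k$. Since $E(\phi_k;Q\setminus Z_k)\le\e'_{k-1}$, the energies of $\phi_k$, of $\phi_k'$ and of the solutions between them are bounded by an absolute constant. By Remark \ref{rem:chain} and Proposition \ref{prop:removal},
\[
F(\phi,\xi)\le\max\{F(\phi_0,\xi),C\}+\sum_k(\e_k+\e_k').
\]
So $u\in BV^q(Q)$ by \eqref{eq:FE} and \eqref{eq:BF}.

Passing to the limit in \eqref{eq:cone} gives $\phi(w)\ge\phi(z)-\frac12|w-z|$ for $z\in Z$ and $w\in Q$. If $\omega_u(z)=0$, some blow-up of $\phi$ at $z$ is a linear function with unit gradient, which contradicts this inequality. Hence $Z\subset\Sing''_u$.

\textbf{Step 3:} \emph{$\Haus^1(Z)>0$.}
Let $A_k$ be the supremum of $\Haus^1(Z_k\cap B_r(z))/r$ over all discs. A disc of radius $r\le d_k/2$ meets the blocks of at most one segment of $Z_k$. There $Z_{k+1}$ lies on the two graphs $y=\pm T(x)$, so its length in the disc is at most $5r$. If $r>d_k/2$, every block which meets $B_r(z)$ has its base in $B_{(1+2\delta_k)r}(z)$. Therefore
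\[
A_{k+1}\le\max\{5,(1+C\delta_k)A_k\},
\]
and $A_k$ is bounded. A weak limit $\nu$ of the measures $\Haus^1\llcorner Z_k$ is supported in $Z$, has mass at least $1/2$, and satisfies $\nu(B_r(z))\le Cr$. Hence $\Haus^1(Z)>0$.

\textbf{Step 4:} \emph{$Z$ is purely unrectifiable.}
Otherwise some $z\in Z$ is a density point of $Z$ on a $C^1$ curve. For every $k$, the point $z$ lies within $d_{k+1}$ of one of the blocks used to form $\phi_k'$. Let $r_k\to0$ be the size of this block, $\ell_k$ the line containing its base, and $c_k$ the midpoint of the right half of the base.

We have $d_{k+1}\le\delta_kr_k$ and $r_k\le\delta_kd_k$, and $T$ is $C\delta_k$-Lipschitz and vanishes at the ends of the base. It follows that $Z\cap B_{5r_k}(z)$ lies within $C\delta_kr_k$ of $\ell_k$. Since only left sides were kept, we also have $|z-c_k|\le2r_k$ and $\dist(c_k,Z)\ge r_k/4$.

By the choice of $z$, every point of the tangent line in $B_{4r_k}(z)$ is within $o(r_k)$ of $Z$, and hence of $\ell_k$. So the tangent line passes within $o(r_k)$ of $c_k$. Then $\dist(c_k,Z)=o(r_k)$, a contradiction.

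\textbf{Step 5:} \emph{The remaining assertions.}
Let $E_q$ be the energy $E$ formed with $t^q$ in place of $f$, and put $e_k:=E_q(\phi_k;Z_k)$. For $q>3$ we have $E_q(\phi_k;Q\setminus Z_k)\to0$. By (B2), the bases and the sides of the blocks give $E_q(\phi_k')\ge3e_k-o(1)$.

By \eqref{eq:formula} and the count which gave \eqref{eq:FE}, as $\rho\to0^+$,
\begin{gather*}
\mu_\rho^{\nabla\phi_k,q}(Q)\to2E_q(\phi_k),\qquad\mu_\rho^{\nabla\phi_k',q}(Q)\to2E_q(\phi_k'),\\
\limsup\mu_\rho^{\nabla\phi_k,q}(Q\setminus N_k)\le\pi E_q(\phi_k;Q\setminus Z_k).
\end{gather*}
This holds locally uniformly in $q$, since the increments take only finitely many values. Once $\phi_k$ and $d_k$ are known, fix $\rho_k\le2^{-k}$ for which the relations for $\phi_k$ hold with error $2^{-k}$ for $3\le q\le k+3$. Once $\phi_k'$ is known, fix $\rho_k'$ in the same way.

For unit vector fields $u_1,u_2$ and every Borel set $A$,
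\[
|\mu_\rho^{u_1,q}(A)-\mu_\rho^{u_2,q}(A)|\le C_q\|u_1-u_2\|_{L^1}/\rho.
\]
We take all later tolerances so small that $\|\nabla\phi-\nabla\phi_k\|_{L^1}\le2^{-k}\rho_k$ and $\|\nabla\phi-\nabla\phi_k'\|_{L^1}\le2^{-k}\rho_k'$. Then, for every $q>3$,
\[
\mu_{\rho_k}^{u,q}(Q\setminus N_k)\to0,\qquad\mu^{u,q}_{\rho_k}(Q)=2e_k+o(1),\qquad\mu^{u,q}_{\rho_k'}(Q)\ge6e_k-o(1).
\]

The first relation gives $\underline B_{u,q}(Q\setminus N_j)=0$ for every $j$. By Theorem \ref{thm:HP}, $\Haus^1(\Sing''_u\setminus Z)=0$. The set $\J_u\subset\Sing''_u$ is rectifiable by Theorem \ref{thm:DelNin}, so Step 4 gives $\Haus^1(\J_u)=0$. The other two relations give $\overline B_{u,q}(Q)\ge3\underline B_{u,q}(Q)$. Finally, $\underline B_{u,q}(Q)>0$ by Theorem \ref{thm:HP}, since $\Haus^1(\Sing''_u)>0$.
\end{proof}

\section{Appendix}
\subsection{Results from geometric measure theory}
A set is \emph{rectifiable} if countably many $C^1$ curves cover $\Haus^1$ almost all of it. It is \emph{purely unrectifiable} if it meets every $C^1$ curve in an $\Haus^1$ null set.

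\begin{theorem}(Chapters 6, 7 and 15--18 in \cite{Mattila})\label{thm:GMT}
Let $\Sigma\subset\R^2$ be a Borel set with $\Haus^1(\Sigma)<\infty$.

1. $\Haus^1(\Sigma\cap B_r(z))=o(r)$ for $\Haus^1$ a.e. $z\notin\Sigma$.

2. $\Sigma$ is the union of a Borel set contained in countably many $C^1$ curves and a purely unrectifiable Borel set.

3. If $\Sigma$ is rectifiable, then $\Haus^1(\Sigma\cap B_r(z))/(2r)\to1$ for $\Haus^1$ a.e. $z\in\Sigma$.

4. (Besicovitch) If $\Sigma$ is purely unrectifiable, then its orthogonal projection onto almost every line through the origin is a null set.

5. (Slicing inequality) For every Borel function $\Phi\ge0$,
\[
\int_\R\sum_{y:\,(y,s)\in\Sigma}\Phi(y,s)\,ds\le\int_\Sigma\Phi\,d\Haus^1.
\]
\end{theorem}

\begin{theorem}(Del Nin \cite{DelNin})\label{thm:DelNin}
The jump set of a locally integrable function on an open subset of $\R^2$ is rectifiable.
\end{theorem}

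\end{document}
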